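\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mumin}{\mu_{\min}}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
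\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pushforwards of lc pairs over an arbitrary base]{Semipositivity of pushforwards of lc pairs over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp lower bound for the slopes of log pluricanonical pushforwards along every curve in the base. The morphism is arbitrary, the curve may lie in its discriminant, and the bound is read off from the cotangent sheaf of the base. As a consequence, these pushforwards are nef and satisfy Koll\'ar's vanishing theorem on every variety with nef cotangent sheaf, as they do on abelian varieties, and they are ample on every variety with ample cotangent sheaf. Another consequence is that Fujita--Kawamata semipositivity holds, with no normal crossing or monodromy assumption, on every curve with nef normal bundle. Similar bounds hold for higher direct images and for mixed Hodge modules. The proof makes a given curve contractible by a smooth base change.
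\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about the positivity of pushforwards of log canonical (lc) pairs over $\C$ along curves over which the morphism may degenerate badly. The classical results are of two kinds. The semipositivity theorems \cite{Fuj78,Kaw81,FFS14,Fuj16,FT26} show that pushforwards of relative canonical or pluricanonical bundles are nef. Over a base of dimension at least two, they need hypotheses on the morphism, such as a normal crossing discriminant with unipotent monodromy, or weak semistability. Without such hypotheses nefness fails, even for finite covers and conic bundles \cite{PS00,Hor10}. The weak positivity theorems \cite{Vie83,PT18,HPS18} apply to every fibration, but they only control curves which meet an open set depending on the fibration.

Abelian varieties are an exception to this dichotomy. Over an abelian variety, log pluricanonical pushforwards under \emph{every} morphism are GV-sheaves, and hence nef on \emph{every} curve \cite{Hac04,PP11,PS14}. They even become globally generated on an isogenous abelian variety. This was shown for smooth varieties in \cite{LPS20}, for klt pairs in \cite{Men21,Jia22}, and recently for lc pairs and pluricanonical degree $m>1$ by Meng \cite{Men26}. The proofs rest on isogenies, on $\operatorname{Pic}^0$ and on the Fourier--Mukai transform. We show that the nefness is a special case of an inequality which holds over any base.

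We fix the following setting.
\begin{equation}\label{eq:setting}
\begin{minipage}{0.85\textwidth}
$f\colon X\to Y$ is a morphism of projective varieties, $(X,\Delta)$ is an lc pair, $m\ge1$ is a rational number, $D\sim_{\Q}m(K_X+\Delta)$ is a Cartier divisor, and $\cF:=f_*\cO_X(D)$.
\end{minipage}
\end{equation}
The variety $Y$ may be singular, and $f$ need not be surjective. We study two questions.

\begin{ques}\label{ques:base}
Which property of $Y$ makes $\cF$ nef, or ample, for all choices of the other data in \eqref{eq:setting}? Can this happen when $Y$ is simply connected?
\end{ques}

\begin{ques}\label{ques:curve}
If $X$ and $Y$ are smooth, how negative can $f_*\omega_{X/Y}^{\otimes m}$ be on a curve contained in the discriminant of $f$?
\end{ques}

By a \emph{curve in $Y$} we mean a nonconstant morphism $\gamma\colon C\to Y$ from a smooth connected projective curve. For a coherent sheaf $\cE$ on $C$, let $\mumin(\cE)$ be the smallest slope of a nonzero locally free quotient of $\cE$. Put
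\begin{equation}\label{eq:delta}
\delta(\gamma):=\min_R\,\deg R,
\end{equation}
where $R$ runs over the locally free quotients of $\gamma^*\Omega^1_Y$ through which the differential $d\gamma\colon\gamma^*\Omega^1_Y\to\omega_C$ factors. Our main result is the following.

\begin{thm}\label{thm:main}
In the setting \eqref{eq:setting}, every curve $\gamma$ in $Y$ satisfies
\[
\mumin(\gamma^*\cF)\ge m\,\delta(\gamma).
\]
\end{thm}

The right hand side does not involve $X$, $\Delta$ or $f$. On an abelian variety $\delta(\gamma)\ge0$, because the cotangent bundle is trivial. So the group structure is not needed for nefness, and we obtain an answer to Question \ref{ques:base}.

\begin{thm}\label{thm:cotangent}
In the setting \eqref{eq:setting}, let $n=\dim Y$.
\begin{enumerate}
\item If $\Omega^1_Y$ is nef, then $\cF$ is nef, and $H^i(Y,\cF\otimes L)=0$ for every $i>0$ and every ample line bundle $L$. If $L$ is also globally generated, then so is $\cF\otimes L^{\otimes(n+1)}$.
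\item Assume that $\Omega^1_Y$ is ample, or that $Y$ is smooth and has a K\"ahler metric with nonpositive holomorphic bisectional curvature and negative holomorphic sectional curvature. Then $\cF$ is ample. If $m>1$, then $H^i(Y,\cF\otimes L)=0$ for every $i>0$ and every nef line bundle $L$.
\item If $m>1$ and $Y=A\times Z$, with $A$ an abelian variety and $Z$ as in \textup{(2)}, then $\cF$ is semiample.
\end{enumerate}
\end{thm}

Part (2) applies to all smooth compact quotients of bounded symmetric domains by torsion-free lattices. It also applies to many simply connected varieties, for instance to general complete intersections of high degrees in projective space with $2\le\dim Y\le\operatorname{codim}Y$ \cite{BD18,Xie18}. The twists in (1) are independent of $m$. On a general base, the theorem of Popa and Schnell \cite{PS14} needs the twist $L^{\otimes m(n+1)}$ for global generation, and this is optimal on $\PP^n$. The proof of (3) combines Theorem \ref{thm:main} with the main theorem of \cite{Men26}, which covers the case where $Z$ is a point.

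We turn to Question \ref{ques:curve}. If $Y$ is smooth, the \emph{normal bundle} $N_\gamma$ is the quotient of $\gamma^*T_Y$ by the saturation of $T_C$. Let $\deg^-N_\gamma\le0$ be the sum of its negative Harder--Narasimhan slopes, counted with multiplicity.

\begin{thm}\label{thm:normal}
Let $f$ be a morphism from a projective lc pair $(X,\Delta)$ to a smooth projective variety $Y$. Let $m$ be a positive integer for which $m(K_X+\Delta)$ is Cartier, and put $\cG:=f_*\cO_X(m(K_{X/Y}+\Delta))$. Then
\[
\mumin(\gamma^*\cG)\ge m\deg^-N_\gamma
\]
for every curve $\gamma$ in $Y$. Moreover:
\begin{enumerate}
\item If $N_\gamma$ is nef, then $\gamma^*\cG$ is nef.
\item If $T_Y$ is nef, then $\cG$ is nef, and $H^i(Y,\cG\otimes\omega_Y\otimes L)=0$ for every $i>0$ and every ample line bundle $L$.
\item There is a countable union $\Sigma$ of proper closed subsets of $Y$, depending only on $Y$, such that $\gamma^*\cG$ is nef whenever $\gamma(C)\not\subseteq\Sigma$.
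\end{enumerate}
\end{thm}

Thus, however singular $f$ is, semipositivity can only fail on curves which are special in $Y$ itself.

The closest earlier results known to us concern line bundles and finite covers. A pseudoeffective divisor has nonnegative degree on a smooth curve with nef normal bundle; see \cite{DPS01,Ott16,Lau19}. For a finite cover of smooth varieties, $f_*\omega_{X/Y}$ is nef on curves outside the branch locus, by Lazarsfeld's appendix to \cite{PS00}. It is nef everywhere if $Y$ is a product of an abelian variety and projective spaces \cite[Corollary 1.18]{PS00}. See \cite{KiM99,Deb06} for ampleness results over homogeneous bases. To our knowledge, the inequalities in Theorems \ref{thm:main} and \ref{thm:normal} are new already for finite covers of smooth varieties with $m=1$.

There are two reasons why the usual methods do not give Theorem \ref{thm:main}.
\begin{enumerate}
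\item One cannot simply restrict the family to the curve. The scheme $X\times_YC$ can be nonreduced and of excess dimension, and the formation of $\cF$ does not commute with this base change. In Viehweg's fiber product method, the sheaf coming from a resolution of the $s$-fold fiber product need not generate $\cF^{\otimes s}$ at any point of the curve.
\item On an abelian variety, multiplication maps make the ample twist in a vanishing theorem arbitrarily small. A simply connected variety has no \'etale covers, and ramified covers change the canonical class.
\end{enumerate}

\subsection*{Sketch of the proof of Theorem \ref{thm:main}}
Suppose first that $m=1$, and that $C\subseteq Y$ is a smooth curve of genus $g$ which can be contracted to a point. Let $Q$ be a line bundle quotient of $\cF|_C$ with $\deg Q<2g-2$. On a neighborhood $W$ of $C$, the line bundle $\omega_C\otimes Q^{-1}$ extends to a line bundle $E$ which is ample relative to the contraction. The Ambro--Fujino vanishing theorem gives $H^1(W,\cF\otimes E)=0$. But the fibers of the contraction have dimension at most one, so this group surjects onto $H^1(C,\omega_C)\ne0$. Hence no such $Q$ exists. This argument does not see the singularities of $f$ over $C$. Its use of $H^1$ is familiar from the study of normal bundles of exceptional curves \cite{Lau81,And96}.

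Most curves cannot be contracted. However, the class of sheaves $\cF$ is stable under pullback by smooth morphisms $W\to Y$, up to a twist by a multiple of $K_{W/Y}$. The new ingredient of this paper is that every curve becomes contractible on some such $W$, and that the twist can be controlled.

\begin{thm}[=Theorem \ref{thm:lift}]\label{main thm:lift}
Let $\gamma\colon C\to Y$ be a curve of genus $g$ in a projective variety, and let $e$ be the rank of $\gamma^*\Omega^1_Y$. Then $\gamma$ factors through a smooth morphism $W\to Y$ in such a way that $C$ is embedded in $W$ as a contractible curve and
\[
K_{W/Y}\cdot C\le 2g-2-\delta(\gamma)+e+3.
\]
One can arrange that a prescribed line bundle on $C$ extends to $W$.
\end{thm}

We start from $Y\times\PP^3\times\PP^1$ and repeatedly blow up centers which are smooth of relative codimension two over $Y$. Each blowup raises $K_{W/Y}\cdot C$ by one and removes one unit of negativity from the conormal sheaf of $C$. Once the conormal sheaf is ample, the contraction theorem of Grauert and Artin \cite{Gra62,Art70} applies. The error $e+3$ is unchanged when $C$ is replaced by a finite cover, so it disappears in the limit.

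For $m>1$ we use the device of Viehweg \cite{Vie83} and Popa--Schnell \cite{PS14}, in which a lower bound for the positivity of $\cF$ is fed back into the vanishing theorem. On $W$, the only positivity that has to be fed back is the single number $\mu=\mumin(\gamma^*\cF)$. We obtain $\mu\ge\delta(\gamma)+\frac{m-1}{m}\mu$, which is the theorem.

\bigskip

Only a vanishing theorem and smooth base change are used, so the method applies to other sheaves of Hodge theoretic origin. Let $M$ be a mixed Hodge module on a smooth variety $Y$, with underlying filtered right $\mathcal D$-module $(\cM,F)$. Put
\[
\cC_k(M):=\Coker\bigl(\gr^F_{k-1}\cM\otimes T_Y\longrightarrow\gr^F_k\cM\bigr).
\]
The lowest nonzero piece of the Hodge filtration is one of these sheaves.

\begin{thm}\label{thm:hodge}
Let $\gamma$ be a curve in a projective variety $Y$. Then $\mumin(\gamma^*\cG)\ge\delta(\gamma)$ in each of the following cases.
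\begin{enumerate}
\item $\cG=R^jf_*\cO_X(D)$ for some $j\ge0$, in the setting \eqref{eq:setting} with $(X,\Delta)$ log smooth and $m=1$.
\item $Y$ is smooth and $\cG=\cC_k(M)$, for a mixed Hodge module $M$ on $Y$ and an integer $k$.
\end{enumerate}
\end{thm}

Part (2) is a counterpart, valid along all curves, of the generic positivity theorems for Kodaira--Spencer maps in \cite{Zuo00,PW16}.

\begin{rem}
We do not extend the whole of generic vanishing theory to varieties with nef cotangent bundle. In particular, we do not prove the inequality $\chi(Y,\omega_Y)\ge0$ conjectured for them in \cite{AMW23}, and we prove semiampleness only in the cases listed in Theorem \ref{thm:cotangent}. The assumption $m>1$ in Theorem \ref{thm:cotangent}(3) is necessary by \cite[Theorem 1.7]{Men26}.
\end{rem}

Finally, we show that the bound is sharp, and that the hypothesis on $\Omega^1_Y$ in Theorem \ref{thm:cotangent}(1) cannot be weakened to the one suggested by the cone theorem.

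\begin{thm}\label{thm:sharp}
Let $N$ be a vector bundle on a smooth projective curve $C$. There is a morphism $f\colon X\to Y$ of smooth projective varieties and an embedding $C\subseteq Y$ with normal bundle $N$ such that equality holds in Theorem \ref{thm:main} for $D=mK_X$ and every positive integer $m$. For $m=1$, the coefficient of $\deg^-N_\gamma$ in Theorem \ref{thm:normal} cannot be lowered even for finite covers of smooth surfaces.
\end{thm}

\begin{thm}\label{thm:no rational curves}
There is a projective surface $Y$ without rational curves, with smooth normalization $f\colon X\to Y$, such that $f_*\omega_X^{\otimes m}$ is not nef for any $m\ge1$.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

All schemes and algebraic spaces are of finite type over $\C$, and varieties are integral. We follow \cite{KM98} for singularities of pairs; boundaries are effective $\Q$-divisors. We use both additive and multiplicative notation for line bundles. For a $\Q$-line bundle $H$ on $Y$ and a curve $\gamma$ in $Y$, we write $H\cdot\gamma:=\deg\gamma^*H$. For a smooth morphism $W\to Y$, we write $K_{W/Y}$ for the line bundle $\det\Omega^1_{W/Y}$. The fiber of a coherent sheaf $\cE$ at a closed point $x$ is $\cE(x)$.

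\begin{defi}
Let $\cG$ be a coherent sheaf on a quasi-projective scheme $Y$, and let $\xi$ be the tautological line bundle on $\PP(\cG):=\Proj\Sym\cG$. For a $\Q$-line bundle $H$ on $Y$, we call $\cG\langle H\rangle$ \emph{nef}, \emph{ample} or \emph{semiample} if the sum of $\xi$ and the pullback of $H$ has that property. We omit $H$ when it is zero.
\end{defi}

\begin{defi}
Let $\cE$ be a coherent sheaf on a smooth projective curve. A \emph{quotient bundle} of $\cE$ is a locally free quotient, possibly zero. Let $\mu_1\ge\cdots\ge\mu_r$ be the Harder--Narasimhan slopes of $\cE$ modulo torsion, repeated according to the ranks. Put
\[
\mumin(\cE):=\mu_r,\qquad \deg^-\cE:=\sum_{i=1}^r\min\{\mu_i,0\},
\]
with $\mumin(\cE):=+\infty$ if $r=0$. Thus $\deg^-\cE$ is the smallest degree of a quotient bundle of $\cE$. We write $\cE^{<0}$ for the Harder--Narasimhan quotient bundle whose slopes are exactly the negative $\mu_i$.
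\end{defi}

\begin{lemma}\label{lem:slopes}
Let $\cE$ be a coherent sheaf on a smooth projective curve $C$.
\begin{enumerate}
\item Pullback by a finite cover of degree $d$ multiplies $\mumin(\cE)$ and $\deg^-\cE$ by $d$.
\item If $\rk\cE>0$ and $\varepsilon>0$, there are finite covers $C'\to C$ of arbitrarily large degree $d$ on which the pullback of $\cE$ has a line bundle quotient of degree at most $d(\mumin(\cE)+\varepsilon)$.
\item If $R$ is a quotient bundle of $\cE$ with $\deg R=\deg^-\cE$, then $\cE\to\cE^{<0}$ factors through $R$.
\item Let $\cG$ be a coherent sheaf and $H$ a $\Q$-line bundle on a projective variety $Y$. Then $\cG\langle H\rangle$ is nef if and only if $\mumin(\gamma^*\cG)+H\cdot\gamma\ge0$ for every curve $\gamma$ in $Y$. It is ample if and only if $\cG\langle H-H'\rangle$ is nef for some ample $\Q$-line bundle $H'$. In particular, for $Y=C$, the twist $\cE\langle H\rangle$ is ample if $\mumin(\cE)+\deg H>0$.
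\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic zero, the Harder--Narasimhan filtration is preserved by finite pullback, and a $\Q$-twisted bundle on a curve is nef exactly when its minimal slope is nonnegative \cite[Section 6.4]{Laz04}. The first fact gives (1). Curves in $\PP(\cG)$ which are not contracted to a point of $Y$ correspond to curves $\gamma$ in $Y$ together with a line bundle quotient of $\gamma^*\cG$. With the second fact, this gives the nefness criterion in (4). The ampleness criterion follows because $\xi$ is ample over $Y$.

For (2), we may take $\varepsilon$ rational. The twist of $\cE$ by a $\Q$-line bundle of degree $-\mumin(\cE)-\varepsilon$ is not nef. This produces one cover with the required quotient, and any further cover has one too.

For (3), we may assume that $\cE$ is locally free. The kernel $\cK$ of $\cE\to R$ has the largest degree among all subsheaves of $\cE$. If its image in $\cE^{<0}$ were nonzero, that image would have negative degree, and $\ker(\cK\to\cE^{<0})$ would have larger degree than $\cK$.
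\end{proof}

For a curve $\gamma\colon C\to Y$, let $\cN_\gamma$ be the kernel and $\omega_\gamma\subseteq\omega_C$ the image of $d\gamma$. Since $\gamma$ is nonconstant, $\omega_\gamma$ is a line bundle. The quotients $R$ in \eqref{eq:delta} are the pushouts of $\gamma^*\Omega^1_Y$ along the quotient bundles of $\cN_\gamma$. Hence
\begin{equation}\label{eq:delta formula}
\delta(\gamma)=\deg\omega_\gamma+\deg^-\cN_\gamma.
\end{equation}
If $\pi\colon C'\to C$ is a finite cover, then $\pi^*\omega_C\to\omega_{C'}$ is injective. So $\cN_{\gamma\pi}=\pi^*\cN_\gamma$ and $\omega_{\gamma\pi}\cong\pi^*\omega_\gamma$, which gives
\begin{equation}\label{eq:delta cover}
\delta(\gamma\pi)=\deg\pi\cdot\delta(\gamma).
\end{equation}
If $Y$ is smooth, then $N_\gamma=\cN_\gamma^\vee$ and $K_Y\cdot\gamma=\deg\omega_\gamma+\deg\cN_\gamma$. In that case
\begin{equation}\label{eq:delta smooth}
\delta(\gamma)=K_Y\cdot\gamma+\deg^-N_\gamma.
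\end{equation}

We need two known theorems. The first is the extension of Koll\'ar's vanishing theorem \cite{Kol86} due to Ambro and Fujino.

\begin{thm}[\cite{Amb03}, {\cite[Theorem 6.3]{Fuj11}}]\label{thm:AF}
Let $V$ be a smooth variety, and let $\Gamma$ be a $\Q$-divisor on $V$ with simple normal crossing support and coefficients in $[0,1]$. Let $h\colon V\to W$ and $W\to S$ be projective morphisms, with $S$ affine. If $L$ is a line bundle on $V$ with $L\sim_{\Q}K_V+\Gamma+h^*H$ for an ample $\Q$-line bundle $H$ on $W$, then $H^i(W,R^jh_*L)=0$ for all $i>0$ and $j\ge0$.
\end{thm}

We also apply this to a disjoint union of smooth varieties, one component at a time. The schemes $W$ and $S$ need not be integral, since they can be replaced by the images of $V$.

The second theorem is Artin's contraction criterion. We state it for contractions to a point, for which condition (ii) of \cite[Theorem 6.2]{Art70} holds automatically.

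\begin{thm}[{\cite[Theorems 3.1 and 6.2]{Art70}}]\label{thm:artin}
Let $C$ be a smooth connected projective curve in a quasi-projective scheme $W$, with ideal sheaf $\cI$. Assume that for every coherent sheaf $\cG$ on the formal completion of $W$ along $C$,
\[
H^1(C,\cI^j\cG/\cI^{j+1}\cG)=0\qquad\text{for } j\gg0.
\]
Then there is a proper morphism from $W$ to an algebraic space, such that $C$ is the set-theoretic fiber over a point and the morphism is an isomorphism over the complement of that point.
\end{thm}

\section{Positivity of pushforwards along curves}\label{sec:positivity}

This section contains the proofs of Theorems \ref{thm:main}--\ref{thm:hodge}. We first construct the smooth base change.

\begin{defi}
An \emph{exceptional lift} of a curve $\gamma\colon C\to Y$ is a commutative diagram
\begin{center}
\begin{tikzcd}
C \arrow[r, hook] \arrow[dr, "\gamma"'] & W \arrow[d, "q"] \arrow[r, "\rho"] & S\\
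 & Y &
\end{tikzcd}
\end{center}
with the following properties. The morphism $q$ is smooth of pure relative dimension, $C\hookrightarrow W$ is a closed embedding, $S$ is affine, and $\rho$ is projective. There is a point $0\in S$ such that $\rho^{-1}(0)=C$ as a set and $\rho$ is an isomorphism over $S\setminus\{0\}$.
\end{defi}

On an exceptional lift, $H^2$ of every coherent sheaf vanishes, since $S$ is affine and the fibers of $\rho$ have dimension at most one. Ampleness on a scheme which is projective over $S$ can be checked on the fibers \cite[Theorem 1.7.8]{Laz04}. So a $\Q$-line bundle $B$ on $W$ is ample if $B\cdot C>0$. By Lemma \ref{lem:slopes}(4), for a coherent sheaf $\cG$ on $W$,
\begin{equation}\label{eq:ample on lift}
\cG\langle B\rangle\text{ is ample if }\ \mumin(\cG|_C)+B\cdot C>0.
\end{equation}

If a smooth curve $C$ is embedded in a scheme $W$ with ideal sheaf $\cI$, let $\cN_W:=\cI/\cI^2$ be its conormal sheaf. Since $C$ is smooth, the sequence
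\begin{equation}\label{eq:conormal}
0\longrightarrow\cN_W\longrightarrow\Omega^1_W|_C\longrightarrow\omega_C\longrightarrow0
\end{equation}
is exact and locally split, even if $W$ is singular. For a coherent sheaf $\cE$ on $C$, define the integer
\[
\phi(\cE):=\min_R\,(\deg R-\rk R)\le0,
\]
where $R$ runs over the quotient bundles of $\cE$. This is $\deg^-$ of the twist of $\cE$ by a line bundle of degree $-1$. Clearly $\phi(\cE)\ge\deg^-\cE-\rk\cE$, and $\phi(\cE)=0$ implies $\mumin(\cE)\ge1$.

\begin{lemma}\label{lem:blowup}
Let $\gamma\colon C\to Y$ be a curve. Suppose that it factors as a closed embedding $C\hookrightarrow W$ followed by a smooth morphism $W\to Y$ of relative dimension $4$, with $W$ quasi-projective. If $\phi(\cN_W)<0$, then there is another such factorization $C\hookrightarrow W'\to Y$, with a compatible morphism $W'\to W$, such that
\[
K_{W'/Y}\cdot C=K_{W/Y}\cdot C+1,\qquad \phi(\cN_{W'})\ge\phi(\cN_W)+1.
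\]
\end{lemma}

\begin{proof}
Let $R_0$ be the Harder--Narasimhan quotient bundle of $\cN_W$ whose slopes are those less than $1$. It is nonzero, because $\phi(\cN_W)<0$. By Lemma \ref{lem:slopes}(3), the map $\cN_W\to R_0$ factors through every quotient bundle which computes $\phi(\cN_W)$.

Choose a point $x\in C$ at which $d\gamma$ is surjective. By \eqref{eq:conormal}, $\cN_W(x)$ is a hyperplane in $\Omega^1_W(x)=\mathfrak m_x/\mathfrak m_x^2$. This hyperplane does not contain the image of $(\gamma^*\Omega^1_Y)(x)$, so it surjects onto $\Omega^1_{W/Y}(x)$. Hence we can choose $\eta\in\cN_W(x)$ whose images in $R_0(x)$ and in $\Omega^1_{W/Y}(x)$ are both nonzero. Then choose $\tau\in\Omega^1_W(x)\setminus\cN_W(x)$ such that $\tau$ and $\eta$ are linearly independent in $\Omega^1_{W/Y}(x)$.

Fix an ample line bundle on $W$, trivialized near $x$. Let $t$ be a section of a high power of it which vanishes at $x$ with differential $\tau$. Then $t|_C$ has finitely many zeros, and the zero at $x$ is simple. Let $y$ be a section of a high power which vanishes at $x$ with differential $\eta$, and does not vanish at the other zeros of $t|_C$. The subscheme $P:=\{t=y=0\}$ meets $C$ exactly in the reduced point $x$. The set of points of $P$ where $dt$ and $dy$ are dependent in $\Omega^1_{W/Y}$ is closed and disjoint from $C$, and we remove it from $W$. Then $P$ is smooth over $Y$, of relative codimension two.

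Let $W'\to W$ be the blowup of $P$, with exceptional divisor $G$. \'Etale locally, $P\subseteq W$ is $Y\times\mathbb A^2\subseteq Y\times\mathbb A^4$. So $W'$ is smooth over $Y$ of relative dimension $4$, and $K_{W'/Y}$ is the pullback of $K_{W/Y}$ plus $G$. The ideal of $P$ generates $\cO_C(-x)$ on $C$. Therefore $C$ lifts to $W'$ and $G\cdot C=1$. This proves the first assertion.

The function $y|_C$ vanishes to order at least two at $x$, since $\eta\in\cN_W(x)$. So there is $a\in\cO_{W,x}$ such that $y_1:=y-at^2$ vanishes on $C$. The class of $y_1$ in $\cN_W(x)$ is $\eta$. On $W'$, the function $u:=y_1/t$ is regular at the point $x$ of $C$ and vanishes on $C$. Thus the natural map $\cN_W\to\cN_{W'}$, which is an isomorphism away from $x$, sends the class of $y_1$ to $t$ times the class of $u$.

Let $R'$ be a quotient bundle of $\cN_{W'}$, and let $R\subseteq R'$ be the image of $\cN_W$. Then $R$ is a quotient bundle of $\cN_W$ of the same rank as $R'$, so
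\[
\deg R'-\rk R'\ge\deg R-\rk R\ge\phi(\cN_W).
\]
Suppose that both inequalities are equalities. By the second equality, $\cN_W\to R_0$ factors through $R$, so $\eta$ is nonzero in $R(x)$. By the first, $R=R'$, so the relation $y_1=tu$ shows that $\eta$ is zero in $R(x)$. This contradiction proves that $\deg R'-\rk R'\ge\phi(\cN_W)+1$.
\end{proof}

\begin{thm}\label{thm:lift}
Let $\gamma\colon C\to Y$ be a curve of genus $g$ in a projective variety, let $e:=\rk\gamma^*\Omega^1_Y$, and let $E_C$ be a line bundle on $C$. Then $\gamma$ has an exceptional lift $W$ such that $E_C$ extends to a line bundle on $W$ and
\[
K_{W/Y}\cdot C\le2g-2-\delta(\gamma)+e+3.
\]
\end{thm}

\begin{proof}
\emph{Step 1.} We choose a first factorization. Take a line bundle $B$ on $C$ of large degree. Four general sections of $B\otimes E_C$ and two general sections of $B$ define a closed embedding $\iota\colon C\to\PP^3\times\PP^1$ with $\iota^*\cO(1,-1)\cong E_C$. Embed $C$ in $W_0:=Y\times\PP^3\times\PP^1$ by $(\gamma,\iota)$. Then $E_C$ extends to $W_0$, and hence to every scheme constructed below.

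Put $\Omega:=\iota^*\Omega^1_{\PP^3\times\PP^1}$, so that $\deg\Omega=K_{W_0/Y}\cdot C$. By \eqref{eq:conormal}, $\cN_{W_0}$ is the kernel of $\gamma^*\Omega^1_Y\oplus\Omega\to\omega_C$. It has rank $e+3$, and projection to $\Omega$ gives an exact sequence
\[
0\longrightarrow\cN_\gamma\longrightarrow\cN_{W_0}\longrightarrow\cK\longrightarrow0.
\]
Here $\cK$ is the preimage of $\omega_\gamma$ under the surjection $\Omega\to\omega_C$, so
\[
\deg\cK=K_{W_0/Y}\cdot C-(2g-2)+\deg\omega_\gamma.
\]
The dual of $\Omega$ is globally generated. So every subsheaf of $\cK$ has nonpositive degree, and every coherent quotient of $\cK$ has degree at least $\deg\cK$.

Let $R$ be a quotient bundle of $\cN_{W_0}$, and let $R_1\subseteq R$ be the image of $\cN_\gamma$. Then $R_1$ is a quotient bundle of $\cN_\gamma$ and $R/R_1$ is a quotient of $\cK$. Hence $\deg R\ge\deg^-\cN_\gamma+\deg\cK$. By \eqref{eq:delta formula}, we conclude that
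\begin{equation}\label{eq:initial}
-\phi(\cN_{W_0})\le2g-2-\delta(\gamma)-K_{W_0/Y}\cdot C+e+3.
\end{equation}

\emph{Step 2.} We make the conormal sheaf ample. After at most $-\phi(\cN_{W_0})$ applications of Lemma \ref{lem:blowup}, we reach a factorization $C\hookrightarrow W_1\to Y$ with $\phi(\cN_{W_1})=0$. Then $\cN_{W_1}$ modulo torsion is an ample vector bundle, and \eqref{eq:initial} gives
\[
K_{W_1/Y}\cdot C\le K_{W_0/Y}\cdot C-\phi(\cN_{W_0})\le2g-2-\delta(\gamma)+e+3.
\]

\emph{Step 3.} We contract $C$. Let $\cI$ be its ideal sheaf in $W_1$, and let $\cG$ be a coherent sheaf on the formal completion. The graded $\Sym\cN_{W_1}$-module $\bigoplus_j\cI^j\cG/\cI^{j+1}\cG$ is generated in degree zero. So $\cI^j\cG/\cI^{j+1}\cG$ is a quotient of $(\cG/\cI\cG)\otimes\Sym^j\cN_{W_1}$. On a curve, $H^1$ is right exact and is unchanged by dividing out torsion. Therefore the hypothesis of Theorem \ref{thm:artin} holds, by the ampleness in Step 2.

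Let $W_1\to S_1$ be the resulting contraction. Choose an \'etale morphism $S\to S_1$ from an affine scheme with exactly one point $0$ over the image of $C$, and put $W:=W_1\times_{S_1}S$. The morphism $W\to W_1$ is \'etale and separated, so $W$ is a quasi-projective scheme by Zariski's main theorem. The proper morphism $W\to S$ is thus projective. Its fiber over $0$ is supported on a copy of $C$, and it is an isomorphism over $S\setminus\{0\}$. So $W$ is an exceptional lift, and $K_{W/Y}\cdot C=K_{W_1/Y}\cdot C$.
\end{proof}

The next proposition turns a vanishing theorem on exceptional lifts into a bound on slopes.

\begin{prop}\label{prop:criterion}
Let $\cG$ be a coherent sheaf on a projective variety $Y$, and let $0\le c<1$. Assume that for every curve $\gamma\colon C\to Y$ with $\rk\gamma^*\cG>0$, every exceptional lift $q\colon W\to Y$ of $\gamma$, and every line bundle $E$ on $W$ with
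\begin{equation}\label{eq:degree condition}
E\cdot C>K_{W/Y}\cdot C-c\,\mumin(\gamma^*\cG),
\end{equation}
we have $H^1(W,q^*\cG\otimes E)=0$. Then $(1-c)\,\mumin(\gamma^*\cG)\ge\delta(\gamma)$ for every curve $\gamma$ in $Y$.
\end{prop}

\begin{proof}
Fix $\gamma$, and put $\mu:=\mumin(\gamma^*\cG)$ and $e:=\rk\gamma^*\Omega^1_Y$. We may assume that $\mu$ is finite. Let $\varepsilon>0$. By Lemma \ref{lem:slopes}(2), there is a cover $\pi\colon C'\to C$ of arbitrarily large degree $d$ and a line bundle quotient $Q$ of $(\gamma\pi)^*\cG$ with $\deg Q\le d(\mu+\varepsilon)$. Let $g'$ be the genus of $C'$.

Apply Theorem \ref{thm:lift} to $\gamma\pi$ and the line bundle $\omega_{C'}\otimes Q^{-1}$. Let $q\colon W\to Y$ be the lift and $E$ the extension of this line bundle. There is a surjection $q^*\cG\otimes E\to\omega_{C'}$, and $H^2$ of its kernel vanishes. So $H^1(W,q^*\cG\otimes E)$ surjects onto $H^1(C',\omega_{C'})\ne0$. Hence \eqref{eq:degree condition} fails for $\gamma\pi$. By Lemma \ref{lem:slopes}(1) and \eqref{eq:delta cover}, we get
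\[
2g'-2-\deg Q\le K_{W/Y}\cdot C'-cd\mu\le2g'-2-d\,\delta(\gamma)+e+3-cd\mu.
\]
Therefore
\[
\mu+\varepsilon\ge\frac{\deg Q}{d}\ge\delta(\gamma)+c\mu-\frac{e+3}{d}.
\]
Now let $d\to\infty$, and then $\varepsilon\to0$.
\end{proof}

We now prove the vanishing theorem needed for lc pairs. The following lemma is the standard reduction to the case $m=1$; compare \cite{PS14} and \cite[Section 3]{Men26}.

\begin{lemma}\label{lem:model}
In the setting \eqref{eq:setting}, assume that $\cF\ne0$ and put $c:=\frac{m-1}{m}$. Then there are a projective log smooth lc pair $(X',\Delta')$, a morphism $f'\colon X'\to Y$, Cartier divisors $D'$ and $P$ on $X'$, and a surjection $f'^*\cF\to\cO_{X'}(P)$, such that
\[
f'_*\cO_{X'}(D')=\cF,\qquad D'\sim_{\Q}K_{X'}+\Delta'+cP.
\]
\end{lemma}

\begin{proof}
Write the image of $f^*\cF\to\cO_X(D)$ as $\mathfrak b\otimes\cO_X(D)$, where $\mathfrak b$ is a nonzero ideal sheaf. Let $\nu\colon X'\to X$ be a log resolution of $(X,\Delta)$ and $\mathfrak b$. Put
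\[
f':=f\nu,\quad K_{X'}+\Theta=\nu^*(K_X+\Delta),\quad \mathfrak b\cO_{X'}=\cO_{X'}(-F),\quad P:=\nu^*D-F.
\]
Then $f'^*\cF$ surjects onto $\cO_{X'}(P)$, we have $f'_*\cO_{X'}(P)=\cF$, and
\[
\nu^*D\sim_{\Q}K_{X'}+\Theta+cF+cP.
\]
Let $V$ be the coefficientwise minimum of $\lfloor\Theta+cF\rfloor$ and $F$. Define $\Delta':=\Theta+cF-V$ and $D':=\nu^*D-V$. The asserted $\Q$-linear equivalence holds by construction.

Consider a prime divisor with coefficient $\theta\le1$ in $\Theta$ and $b\ge0$ in $F$. Since $c<1$, we have $\lfloor\theta+cb\rfloor\le b$ unless $b=0$ and $\theta=1$. In that exceptional case its coefficient in $\Delta'$ is $1$, and otherwise it lies in $[0,1)$. So $(X',\Delta')$ is log smooth lc. Finally, $V\le F$, and $V$ has negative coefficients only along $\nu$-exceptional divisors. Hence $f'_*\cO_{X'}(P)\subseteq f'_*\cO_{X'}(D')\subseteq\cF$, and both inclusions are equalities.
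\end{proof}

\begin{prop}\label{prop:vanishing}
In the setting \eqref{eq:setting}, put $c:=\frac{m-1}{m}$. Let $q\colon W\to Y$ be a smooth morphism, where $W$ is projective over an affine scheme. Let $E$ be a line bundle and $B$ a $\Q$-line bundle on $W$. If $(q^*\cF)\langle B\rangle$ and $E-K_{W/Y}-cB$ are both ample, then
\[
H^i(W,q^*\cF\otimes E)=0\qquad\text{for all } i>0.
\]
\end{prop}

\begin{proof}
We may assume that $\cF\ne0$ and apply Lemma \ref{lem:model}. Let $h\colon X_W:=X'\times_YW\to W$ be the projection. Denote the pullbacks of $\Delta'$, $D'$ and $P$ to $X_W$ by $\Delta_W$, $D_W$ and $P_W$. Since $X_W\to X'$ is smooth, $(X_W,\Delta_W)$ is a disjoint union of log smooth lc pairs, and $K_{X_W}$ is the pullback of $K_{X'}$ plus $h^*K_{W/Y}$. Flat base change gives $h_*\cO_{X_W}(D_W)=q^*\cF$. Moreover,
\[
D_W+h^*E\sim_{\Q}K_{X_W}+\Delta_W+c(P_W+h^*B)+h^*(E-K_{W/Y}-cB).
\]
The surjection $h^*q^*\cF\to\cO_{X_W}(P_W)$ defines a morphism $X_W\to\PP(q^*\cF)$, and $P_W+h^*B$ is the pullback of an ample $\Q$-line bundle under it. So $P_W+h^*B$ is semiample. By Bertini's theorem, $c(P_W+h^*B)\sim_{\Q}\Gamma$ for an effective $\Q$-divisor $\Gamma$ such that $(X_W,\Delta_W+\Gamma)$ is log smooth lc. Theorem \ref{thm:AF} now gives the vanishing.
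\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check the hypothesis of Proposition \ref{prop:criterion} for $\cG=\cF$ and $c=\frac{m-1}{m}$. Let $\gamma$, $W$ and $E$ be as in that hypothesis, and put $\mu:=\mumin(\gamma^*\cF)$. By \eqref{eq:degree condition}, we can choose a rational multiple $B$ of an ample line bundle on $W$, with $B\cdot C$ slightly larger than $-\mu$, such that
\[
\mu+B\cdot C>0,\qquad(E-K_{W/Y}-cB)\cdot C>0.
\]
The first inequality and \eqref{eq:ample on lift} show that $(q^*\cF)\langle B\rangle$ is ample. The second shows that $E-K_{W/Y}-cB$ is ample. So $H^1(W,q^*\cF\otimes E)=0$ by Proposition \ref{prop:vanishing}. Since $1-c=1/m$, the theorem follows from Proposition \ref{prop:criterion}.
\end{proof}

For Theorem \ref{thm:hodge}(2) we use three facts about algebraic mixed Hodge modules on smooth varieties, all from \cite{Sai90}. Recall that the complex $\gr^F_k\DR(\cM)$ is concentrated in degrees at most zero, and that its cohomology sheaf in degree zero is $\cC_k(M)$.
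\begin{itemize}
\item[(a)] If $q\colon W\to Y$ is smooth of relative dimension $r$, then $q^*M[r]$ is a mixed Hodge module. Its underlying right $\mathcal D$-module is $q^*\cM\otimes K_{W/Y}$, with $F_{k-r}=q^*F_k\cM\otimes K_{W/Y}$.
\item[(b)] A mixed Hodge module on a Zariski open subset extends to the whole variety.
\item[(c)] On a projective variety, $\mathbb H^i(\gr^F_k\DR(\cM)\otimes L)=0$ for every $k$, every $i>0$ and every ample line bundle $L$ \cite[Proposition 2.33]{Sai90}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
We apply Proposition \ref{prop:criterion} with $c=0$. So let $W$ be an exceptional lift of a curve, and let $E$ be a line bundle such that $L:=E-K_{W/Y}$ has positive degree on $C$. Then $L$ is ample. We must show that $H^1(W,q^*\cG\otimes E)=0$.

In case (1), let $h\colon X_W:=X\times_YW\to W$ be the projection, and let $\Delta_W$ and $D_W$ be the pullbacks of $\Delta$ and $D$. Then $q^*\cG=R^jh_*\cO_{X_W}(D_W)$ by flat base change, and $D_W+h^*E\sim_{\Q}K_{X_W}+\Delta_W+h^*L$. So Theorem \ref{thm:AF} gives the vanishing.

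In case (2), $W$ is smooth. The components of $W$ which do not meet $C$ are affine, so we may discard them and replace $S$ by the image of $W$. Then $W$ and $S$ are varieties. Since $S\setminus\{0\}$ is smooth, $S$ has a projective compactification $\overline S$ which is smooth away from $0$. Gluing $W$ and $\overline S\setminus\{0\}$ along $S\setminus\{0\}$, we obtain a smooth variety $\overline W$ and a proper morphism $\bar\rho\colon\overline W\to\overline S$ whose only positive dimensional fiber is $C$. Extend $L$ to a line bundle $\overline L$ on $\overline W$. It is ample on all fibers, hence $\bar\rho$-ample. In particular, $\overline W$ is projective.

By (a) and (b), $q^*M[r]$ extends to a mixed Hodge module $\overline M$ on $\overline W$. Put
\[
\cK^\bullet:=\gr^F_{k-r}\DR(\overline\cM)\otimes\overline L.
\]
The tangent bundle $T_W$ acts on the graded pieces of the pullback through the surjection $T_W\to q^*T_Y$. Hence
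\[
\mathcal H^0(\cK^\bullet)|_W\cong q^*\cC_k(M)\otimes K_{W/Y}\otimes L=q^*\cG\otimes E.
\]
Let $H$ be a sufficiently ample line bundle on $\overline S$. Then $\overline L\otimes\bar\rho^*H$ is ample, and Serre vanishing together with (c) gives
\[
H^0(\overline S,R^1\bar\rho_*\cK^\bullet\otimes H)=\mathbb H^1(\overline W,\cK^\bullet\otimes\bar\rho^*H)=0.
\]
The sheaf on the left is globally generated, so $R^1\bar\rho_*\cK^\bullet=0$. The fibers of $\bar\rho$ have dimension at most one, so $R^2\bar\rho_*(\tau_{<0}\cK^\bullet)=0$. Therefore $R^1\bar\rho_*\mathcal H^0(\cK^\bullet)=0$. Restricting to the affine variety $S$ gives the required vanishing.
\end{proof}

It remains to deduce Theorems \ref{thm:cotangent} and \ref{thm:normal}. Both go through the following corollary.

\begin{coro}\label{coro:global}
In the setting \eqref{eq:setting}, let $H$ be a $\Q$-line bundle on $Y$ such that
\begin{equation}\label{eq:H}
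\delta(\gamma)\ge H\cdot\gamma\qquad\text{for every curve }\gamma\text{ in }Y.
\end{equation}
Then $\cF\langle-mH\rangle$ is nef. If $L$ is a line bundle such that $L+(m-1)H$ is ample, then $H^i(Y,\cF\otimes L)=0$ for all $i>0$.
\end{coro}

\begin{proof}
Nefness follows from Theorem \ref{thm:main} and Lemma \ref{lem:slopes}(4). Let $H'$ be a small ample $\Q$-line bundle, and put $B:=H'-mH$ and $c:=\frac{m-1}{m}$. Then $\cF\langle B\rangle$ is ample, and so is $L-cB=L+(m-1)H-cH'$. Apply Proposition \ref{prop:vanishing} with $W=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cotangent}]
(1) If $\Omega^1_Y$ is nef, then every quotient bundle of $\gamma^*\Omega^1_Y$ has nonnegative degree. So \eqref{eq:H} holds with $H=0$, and Corollary \ref{coro:global} gives nefness and vanishing. If $L$ is ample and globally generated, the vanishing shows that $\cF\otimes L^{\otimes(n+1)}$ is $0$-regular with respect to $L$. Hence it is globally generated \cite[Theorem 1.8.5]{Laz04}.

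(2) By Corollary \ref{coro:global} and Lemma \ref{lem:slopes}(4), it suffices to prove \eqref{eq:H} for some ample $H$. Let $R$ be a quotient as in \eqref{eq:delta}; note that $R\ne0$. If $\Omega^1_Y$ is ample, choose an ample $H$ such that $\Omega^1_Y\langle-H\rangle$ is nef. Then $\deg R\ge\rk R\,(H\cdot\gamma)\ge H\cdot\gamma$.

In the K\"ahler case, let $\omega$ be the K\"ahler form and $\Theta$ the curvature tensor. The subbundle $R^\vee\subseteq\gamma^*T_Y$ contains the tangent vector $v$ of $\gamma$, taken in any local coordinate on $C$. Where $v\ne0$, choose a unitary basis $(e_i)$ of the fiber of $R^\vee$ with $e_1=v/|v|$. Curvature decreases in holomorphic subbundles, so the trace of the curvature of $R^\vee$ in that coordinate is at most
\[
\sum_i\Theta(v,\bar v,e_i,\bar e_i)\le\Theta(v,\bar v,e_1,\bar e_1)\le-\kappa|v|^2.
\]
Here $\kappa>0$ depends only on the metric, by compactness. Integrating, we find that $\deg R$ is at least a fixed positive multiple of $\int_C\gamma^*\omega$. This gives \eqref{eq:H} for a small ample $H$.

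(3) By the proof of (2), there is an ample $\Q$-line bundle $H$ on $Z$ which satisfies \eqref{eq:H} on $Z$. We denote pullbacks from $Z$ by the same letters. We claim that \eqref{eq:H} also holds for $H$ on $A\times Z$. Let $\gamma=(\gamma_A,\gamma_Z)$ be a curve, let $R$ be as in \eqref{eq:delta}, and let $R_1\subseteq R$ be the image of $\gamma_Z^*\Omega^1_Z$. Since $\Omega^1_A$ is trivial, $R/R_1$ is globally generated, so $\deg R\ge\deg R_1$. If $\gamma_Z$ is constant, then $R_1$ is globally generated and $H\cdot\gamma=0$. Otherwise $d\gamma_Z$ factors through $R_1$, so $\deg R_1\ge\delta(\gamma_Z)\ge H\cdot\gamma$. This proves the claim. By Corollary \ref{coro:global}, $\cF\langle-mH\rangle$ is nef.

Let $p\colon A\times Z\to A$ be the projection. Choose a very ample line bundle $L$ on $Z$ such that $p^*p_*(\cF\otimes L)\to\cF\otimes L$ is surjective. For a general $G\in|L|$, the pair $(X,\Delta+\frac1mf^*G)$ is lc, and
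\[
D+f^*G\sim_{\Q}m\bigl(K_X+\Delta+\tfrac1mf^*G\bigr).
\]
Meng's theorem \cite[Theorem 1.4]{Men26} states that in the setting \eqref{eq:setting}, with $m>1$ and an abelian variety as base, the pushforward is globally generated after pullback by some isogeny. Apply it to $pf\colon X\to A$ and the divisor $D+f^*G$. We get an isogeny $A'\to A$ such that $\cF'\otimes L$ is globally generated, where $\cF'$ is the pullback of $\cF$ to $A'\times Z$.

The sections of $\cF'\otimes L$ and the projection to $Z$ define a morphism $\PP(\cF')\to\PP^s\times Z$. Let $T$ be its scheme-theoretic image. The tautological bundle of $\PP(\cF')$ is the pullback of $\xi_T:=(\cO(1)-L)|_T$. Now $\xi_T+2L$ is ample. Also $\xi_T-mH$ is nef, so $\xi_T-\varepsilon L$ is nef for small $\varepsilon>0$. As a positive combination of $\xi_T+2L$ and $\xi_T-\varepsilon L$, the bundle $\xi_T$ is ample. So $\cF'$ is semiample. Taking norms of sections along the finite \'etale morphism $\PP(\cF')\to\PP(\cF)$ shows that $\cF$ is semiample.
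\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
With $D=m(K_X+\Delta)$, we have $\cG=\cF\otimes\omega_Y^{\otimes-m}$. So the inequality follows from Theorem \ref{thm:main} and \eqref{eq:delta smooth}, and it implies (1). If $T_Y$ is nef, then every $N_\gamma$ is nef, and \eqref{eq:H} holds with $H=K_Y$. Then (2) follows from Corollary \ref{coro:global}, applied to the line bundle $L-(m-1)K_Y$.

For (3), it suffices to find $\Sigma$ such that $N_\gamma$ is nef whenever $\gamma(C)\not\subseteq\Sigma$. All curves in $Y$ occur in countably many smooth projective families $\mathcal U\to T$, with evaluation morphisms $\operatorname{ev}\colon\mathcal U\to Y$, where $T$ is a smooth variety. If $\operatorname{ev}$ is not dominant, we add the closure of its image to $\Sigma$. If it is dominant, then by generic smoothness there is a dense open set $T^\circ\subseteq T$ such that $\operatorname{ev}$ is smooth at the generic point of each fiber over $T^\circ$. The trivial normal bundle of such a fiber maps generically onto $N_\gamma$, so $N_\gamma$ is nef. We stratify $T\setminus T^\circ$ by smooth varieties and conclude by Noetherian induction.
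\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

The two constructions below do not use Section \ref{sec:positivity}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $N^+\subseteq N$ be the Harder--Narasimhan subbundle whose slopes are the positive slopes of $N$. Let $Y$ and $X$ be the fiberwise projective completions of the total spaces of $N$ and $N^+$. Let $f\colon X\to Y$ be the inclusion and $\gamma$ the zero section. Then $\cN_\gamma=N^\vee$, so $\delta(\gamma)=2g-2-\deg N^+$ by \eqref{eq:delta formula}, where $g$ is the genus of $C$. By adjunction this equals $K_X\cdot C$. Hence $\gamma^*f_*\omega_X^{\otimes m}$ is a line bundle of degree $m\,\delta(\gamma)$.

For the second assertion, let $B$ be a line bundle of degree $-1$ on $C$, and let $k\ge2$. Let $X$ and $Y$ be the ruled surfaces which complete the total spaces of $B$ and $B^{\otimes k}$. Let $f\colon X\to Y$ be the fiberwise $k$-th power map, and let $\gamma$ be the zero section of $Y$. Then
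\[
\gamma^*f_*\omega_{X/Y}\cong(\gamma^*f_*\cO_X)^\vee\cong\bigoplus_{j=0}^{k-1}B^{\otimes j}.
\]
This bundle has minimal slope $-(k-1)$, while $\deg^-N_\gamma=-k$. The ratio tends to $1$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no rational curves}]
Let $X$ be an abelian surface with a finite morphism $\pi\colon X\to\PP^2$, and let $C\subseteq\PP^2$ be a smooth cubic. Consider the subalgebra
\[
\mathcal A:=\cO_{\PP^2}+\cI_C\cdot\pi_*\cO_X\subseteq\pi_*\cO_X,
\]
and put $Y:=\Spec_{\PP^2}\mathcal A$. This is a projective surface with normalization $f\colon X\to Y$. The ideal $\cI_C\cdot\pi_*\cO_X$ of $\mathcal A$ defines a copy of $C$ in $Y$, and $f$ is an isomorphism over $Y\setminus C$. Since $C$ has genus one and $X$ contains no rational curves, $Y$ contains no rational curves.

Let $\widetilde C:=\pi^*C$, an ample divisor on $X$. For every $m$, the restriction of $f_*\omega_X^{\otimes m}\cong f_*\cO_X$ to $C$ is the vector bundle $\pi_*\cO_{\widetilde C}$. By Riemann--Roch on $C$ and adjunction on $X$, its degree is
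\[
\chi(\widetilde C,\cO_{\widetilde C})=-\tfrac12\widetilde C^2<0.
\]
So $f_*\omega_X^{\otimes m}$ is not nef.
\end{proof}

\end{document}
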